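# Continuous bounded cohomology and measure homology of pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare singular chains and cochains with the variants that use the topology of the space of singular simplices. We show that, for every CW-pair, continuous bounded cochains compute bounded cohomology, including its seminorm. This was known for aspherical spaces. We also prove the conjecture of Frigerio and Pagliantini that relative measure homology and relative singular homology are isometric for all CW-pairs.

Both results come from one construction. Each singular simplex is deformed to a random member of a fixed list of simplices, with probabilities that vary continuously and are compatible with passing to faces.

## 1. Introduction

### 1.1. Discussion

Simplicial volume is defined through finite sums of singular simplices, and bounded cohomology through arbitrary bounded functions of singular simplices. Both definitions treat the set of simplices as discrete. Yet averaging, one of the basic tools of the subject, depends on the topology of this set.

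Suppose, for instance, that a compact group $G$ acts on a space $X$. Given a simplex $\sigma$ and a cochain $\varphi$, we would like to form
$$\int_G\varphi(g\sigma)\,dg .$$
This expression has two readings, and each forces a change of complex.

1. It is the value of $\varphi$ on the average of the translates of $\sigma$. That average is a measure on the space of simplices, and in general not a finite chain. This leads to the measure homology of Thurston [18].
2. It is the value on $\sigma$ of the average of the translates of $\varphi$. That average exists only if $\varphi$ has some regularity. This leads to the continuous cochains used by Gromov [8].

In both cases one needs to know that the change affects neither the (co)homology nor its seminorm. The usual comparison arguments rely on subdivision, which multiplies norms, and on excision, which fails in bounded cohomology.

A more direct plan is to round every simplex to one taken from a discrete list. Rounding would turn measures into finite chains. If it were continuous, it would also turn arbitrary cochains into continuous ones. But a continuous map from a connected space to a discrete set is constant.

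Random rounding avoids this obstruction. On the real line we may send $k+t$, where $k\in\mathbb Z$ and $0\le t\le1$, to $k$ with probability $1-t$ and to $k+1$ with probability $t$. In an aspherical space it is enough to treat vertices in this way, since a simplex in the universal cover is determined up to homotopy by its vertices. In a general space we will make a new random choice on every face, conditional on the choices made on its boundary.

### 1.2. Outline of the paper

Two questions concern us. The notation is explained in Section 1.3.

- For which pairs $(X,W)$ is $H^*_{cb}(X,W)\to H^*_b(X,W)$ an isometric isomorphism?
- For which pairs is $H_*(X,W)\to\mathcal H_*(X,W)$ an isometric isomorphism?

In Section 2 we define a class $\mathcal L$ that contains all CW-pairs, with no assumption on cardinality, connectedness or homotopy groups. In Section 3 we construct the random rounding, which we call a *probabilistic straightening*.

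In Section 4 we prove that the first map is an isometric isomorphism for every pair in $\mathcal L$ (Theorem 4.2), also with arbitrary normed local coefficients. In Section 5 we prove the same for the second map (Theorem 5.1). As an application we derive the proportionality principle for manifolds with boundary.

Three ingredients of the construction have appeared before. Replacing an impossible continuous selection by continuously varying finite distributions, with product distributions on finite sets of maps, is the *probabilistic selection* of Normann [16, Section 4]. Partitions of unity on the vertices of a simplex are a standard way to produce continuous cochains, see Monod [15] and Frigerio [5]. Deforming the singular complex by induction on dimension, compatibly with faces, goes back to Eilenberg and Zilber [4]. What we add is a randomization of such a deformation that is continuous and consistent in all dimensions.

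### 1.3. The theories to be compared

All spaces are Hausdorff, $I=[0,1]$, and coefficients are real unless stated otherwise. Let $S_n(X)$ be the space of continuous maps $\Delta^n\to X$ with the compact-open topology. The face maps $d_i:S_n(X)\to S_{n-1}(X)$ are continuous. If $X$ is metrizable, so is $S_n(X)$.

**Definition 1.1.** Let $W\subseteq X$ be a possibly empty subspace.

(a) $C_*(X)$ is the singular chain complex with the $\ell^1$-norm.

(b) $\mathcal C_n(X)$ is the space of finite signed Borel measures on $S_n(X)$ that are concentrated on a compact set. Its norm is the total variation, and $\partial=\sum_i(-1)^i(d_i)_*$. Sending a simplex to its Dirac measure defines an isometric inclusion $\iota:C_*(X)\to\mathcal C_*(X)$.

(c) The complexes $C_*(X,W)=C_*(X)/C_*(W)$ and $\mathcal C_*(X,W)=\mathcal C_*(X)/\mathcal C_*(W)$ carry the quotient seminorms. Their homologies are singular homology $H_*(X,W)$ and *measure homology* $\mathcal H_*(X,W)$.

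(d) $C^n(X,W)$ is the space of functions $S_n(X)\to\mathbb R$ that vanish on $S_n(W)$, with the supremum norm, which may be infinite. The subcomplexes of bounded, continuous, and continuous bounded cochains are $C_b^*$, $C_c^*$ and $C_{cb}^*$. Their cohomologies are $H_b^*$, $H_c^*$ and $H_{cb}^*$.

The seminorm of a class is the infimum of the norms of its representatives.

Frigerio [5] proved that $H_c^*(X)\to H^*(X)$ is an isomorphism when $X$ has the homotopy type of a metrizable, locally contractible space. He showed that $H_{cb}^*(X)\to H_b^*(X)$ has an isometric right inverse when $X$ is a connected countable CW-complex, and that it is an isometric isomorphism when $X$ is aspherical. He also treated degree one.

Zastrow [19] and Hansen [9] proved that $\iota$ induces an isomorphism for every CW-pair. Löh [12] proved that this isomorphism is isometric when $X$ is connected and $W=\emptyset$. The preprints [2, 3] also address the isometry for smooth manifolds. In [3] measures are modified directly, and it is remarked, without details, that the argument extends to locally finite simplicial complexes and to relative homology.

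Frigerio and Pagliantini [7] call a CW-pair *good* if

- $X$ is countable, and $X$ and $W$ are connected;
- $\pi_j(W)\to\pi_j(X)$ is injective for $j=1$ and bijective for $j\ge2$.

For good pairs they proved that $H_{cb}^*(X,W)\to H_b^*(X,W)$ has an isometric right inverse, and that $\iota$ induces an isometry. They obtained the isometry also for locally convex pairs of metric spaces, and conjectured it for all CW-pairs. Blank [1] later extended the underlying relative mapping theorem to disconnected subspaces.

Goodness excludes pairs as simple as a disc and its boundary. Moreover, a right inverse gives no information about injectivity, so these results do not decide whether $H^n_{cb}(S^2)$ vanishes for all $n>0$. Our proofs use none of them.

## 2. A class of pairs

**Definition 2.1.** Let $V\subseteq U\subseteq X$. A *contraction of $V$ in $U$ respecting $W$* is a continuous map $c:V\times I\to U$ such that $c(\cdot,0)$ is the inclusion, $c(\cdot,1)$ is constant, and $c((V\cap W)\times I)\subseteq W$.

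The pair $(X,W)$ is *locally contractible* if $X$ is metrizable, $W$ is closed, and every neighborhood $U$ of a point contains an open neighborhood of that point with a contraction in $U$ respecting $W$.

We let $\mathcal L$ be the class of pairs that are homotopy equivalent, as pairs, to a locally contractible pair.

A metrizable manifold and its boundary form a locally contractible pair.

**Lemma 2.2.** *Every CW-pair is in $\mathcal L$.*

*Proof.* By Milnor [14, Theorem 2], a CW-pair is homotopy equivalent to a simplicial pair with the topology of the metric $d(x,y)=\sum_v|x_v-y_v|$, where the $x_v$ are barycentric coordinates.

Let $r$ be smaller than every positive coordinate of $x$. If $d(x,y)<r$, then $x$ lies in the smallest simplex containing $y$. Hence $(y,t)\mapsto(1-t)y+tx$ contracts the ball $B(x,r)$ in itself and respects every subcomplex. ∎

The next lemma is a relative form of the classical argument that close maps into a locally contractible space are homotopic.

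**Lemma 2.3.** *Let $(X,W)$ be locally contractible, let $D$ be a compact polyhedron with a subpolyhedron $D_0$, and let $f_0:D\to X$ be continuous. In the space of maps $D\to X$ that agree with $f_0$ on $D_0$, there is a neighborhood $N$ of $f_0$ with a continuous map $L:N\times D\times I\to X$ such that*

(i) *$L(f,z,0)=f(z)$ and $L(f,z,1)=f_0(z)$;*

(ii) *$L(f,z,t)=f_0(z)$ for $z\in D_0$;*

(iii) *if $f(D)\subseteq W$, then $L(f,z,t)\in W$ for all $z$ and $t$.*

*Proof.* Fix a metric on $X$ and put $K=f_0(D)$. For every $\epsilon>0$ there is $\delta>0$ such that each ball $B(x,\delta)$ with $x\in K$ has a contraction in $B(x,\epsilon)$ respecting $W$. To see this, cover $K$ by open sets that have such contractions in balls of radius $\epsilon/2$, and take a Lebesgue number.

Let $m=\dim D$ and $\epsilon_m=1$. For $k=m,\dots,0$ choose $0<\epsilon_{k-1}\le\epsilon_k/2$ so that each ball $B(x,2\epsilon_{k-1})$ with $x\in K$ has a contraction in $B(x,\epsilon_k/2)$ respecting $W$. Put $\eta=\epsilon_{-1}$.

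Let $N$ consist of the maps at uniform distance less than $\eta$ from $f_0$. If $K\not\subseteq W$, shrink $N$ so that none of its members maps $D$ into $W$. This is possible because $W$ is closed. Triangulate $(D,D_0)$ so that $f_0(s)$ has diameter less than $\eta$ for every simplex $s$.

We define $L$ over the $k$-skeleton by induction on $k$, so that there
$$d(L(f,z,t),f_0(z))<\epsilon_k .$$
Let $s$ be a $k$-simplex. If $s\subseteq D_0$, use (ii). Otherwise pick $x\in f_0(s)$. By (i) and the induction hypothesis, $L$ is already given on $N\times\partial(s\times I)$, with values in $B(x,2\epsilon_{k-1})$. Let $c$ be a contraction of this ball as above, let $e$ be an interior point of $s\times I$, and put
$$L\big(f,(1-r)w+re\big)=c\big(L(f,w),r\big)\qquad(w\in\partial(s\times I),\ r\in I).$$
This is well defined and continuous, since $c(\cdot,1)$ is constant. The new values lie within $\epsilon_k/2+\eta\le\epsilon_k$ of $f_0(z)$.

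Finally, suppose that $f\in N$ maps into $W$. Then $K\subseteq W$ by the choice of $N$. All contractions respect $W$, so (iii) follows by the same induction. ∎

We will compare complexes in the following strong sense.

**Definition 2.4.** A chain map $u$ between seminormed complexes is a *tight equivalence* if there is a chain map $v$ in the opposite direction such that

- neither $u$ nor $v$ increases norms;
- $uv$ and $vu$ are homotopic to the identities through homotopies that are bounded in each degree.

A tight equivalence induces an isometric isomorphism on (co)homology, because $u$ and $v$ induce mutually inverse maps that do not increase seminorms.

For $h:\Delta^n\times I\to X$, let $h^0$ and $h^1$ be its two ends, and let $d_ih$ be its restriction over the $i$-th face. Put
$$\Pr(h)=\sum_{k=0}^n(-1)^k\,h\circ\theta_k ,$$
where $\theta_0,\dots,\theta_n:\Delta^{n+1}\to\Delta^n\times I$ form the standard triangulation of the prism. Then
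$$\partial\Pr(h)+\sum_i(-1)^i\Pr(d_ih)=h^1-h^0, \tag{1}$$
where the sum is empty if $n=0$. See [10, proof of Theorem 2.10].

**Lemma 2.5.** *For each of the maps*
$$C^*_{cb}(X,W)\to C_b^*(X,W),\qquad C^*_c(X,W)\to C^*(X,W),\qquad C_*(X,W)\to\mathcal C_*(X,W),$$
*the property of being a tight equivalence depends only on the homotopy type of the pair.*

*Proof.* A map of pairs acts on all six complexes without increasing norms, and commutes with the three maps. If $H$ is a homotopy of maps of pairs, then $\sigma\mapsto\Pr(H\circ(\sigma\times\mathrm{id}))$ is a signed sum of $n+1$ continuous maps between spaces of simplices. By (1) it induces a bounded chain homotopy on all six complexes. For measures, this is checked by integrating bounded Borel functions.

Now let $f:(X',W')\to(X,W)$ have homotopy inverse $g$. If $v'$ is an inverse of $\iota$ for $(X',W')$ as in Definition 2.4, then $f_*v'g_*$ is one for $(X,W)$. For cochains use $g^*v'f^*$. ∎

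## 3. Probabilistic straightening

A *semi-simplicial set* $A$ is a sequence of sets $A_n$ with maps $d_0,\dots,d_n:A_n\to A_{n-1}$ such that $d_id_j=d_{j-1}d_i$ for $i<j$. We call its elements *labels*. For a nonempty $J\subseteq\{0,\dots,n\}$, we write $a|J$ and $\sigma|J$ for the faces of $a\in A_n$ and $\sigma\in S_n(X)$ spanned by $J$.

**Definition 3.1.** A *probabilistic straightening* of $(X,W)$ consists of a semi-simplicial set $A$ and, for each $a\in A_n$,

(i) a nonempty closed set $F_a\subseteq S_n(X)$;

(ii) a simplex $\tau_a\in S_n(X)$;

(iii) homotopies $h_a(\sigma):\Delta^n\times I\to X$ from $\sigma$ to $\tau_a$, depending continuously on $\sigma\in F_a$;

(iv) a continuous function $p_a:S_n(X)\to[0,1]$ that vanishes outside $F_a$.

These data must satisfy the following conditions.

- **(S1)** For each $n$, the family $\{F_a\}_{a\in A_n}$ is locally finite.
- **(S2)** If $\sigma\in F_a$, then $d_i\sigma\in F_{d_ia}$ and $d_ih_a(\sigma)=h_{d_ia}(d_i\sigma)$.
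- **(S3)** If $\sigma\in F_a\cap S_n(W)$, then $h_a(\sigma)$ takes its values in $W$.
- **(S4)** For $\sigma\in S_n(X)$ we have $\sum_{a\in A_n}p_a(\sigma)=1$. If $n\ge1$, then for all $i$ and all $b\in A_{n-1}$,
$$\sum_{a\,:\,d_ia=b}p_a(\sigma)=p_b(d_i\sigma).$$

We think of $p_a(\sigma)$ as the probability that $\sigma$ is rounded to $\tau_a$. Condition (S4) says that rounding commutes, in distribution, with taking faces. Since $F_a\neq\emptyset$, condition (S2) implies $d_i\tau_a=\tau_{d_ia}$.

**Theorem 3.2.** *Every locally contractible pair has a probabilistic straightening.*

*Proof.* We first construct $A_n$ and the data (i)–(iii) by recursion on $n$, so that (S1)–(S3) hold.

A *frame* of dimension $n\ge1$ is a tuple $\beta=(b_0,\dots,b_n)$ of elements of $A_{n-1}$ with $d_ib_j=d_{j-1}b_i$ for $i<j$. There is no condition when $n=1$. Put
$$F_\beta=\{\sigma\in S_n(X)\mid d_i\sigma\in F_{b_i}\text{ for all }i\}.$$
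In dimension $0$ there is one frame, the empty tuple, and $F_\beta=S_0(X)$. By (S1) in dimension $n-1$, the sets $F_\beta$ form a locally finite family of closed sets. The frame of a label is $\mathrm{fr}(a)=(d_0a,\dots,d_na)$.

Along with each $a\in A_n$ we construct a continuous function $q_a:S_n(X)\to[0,1]$, the conditional probability of $a$ given its frame. These functions will satisfy:

- **(Q1)** If $\sigma\in F_{\mathrm{fr}(a)}$ and $q_a(\sigma)>0$, then $\sigma\in F_a$.
- **(Q2)** If $\sigma\in F_\beta$, then $\sum_{a\,:\,\mathrm{fr}(a)=\beta}q_a(\sigma)=1$.

Assume that the construction is complete below dimension $n$.

*Claim 1.* Let $\beta$ be a frame of dimension $n$, and let $\sigma_0\in F_\beta$. There are an open neighborhood $O$ of $\sigma_0$ in $S_n(X)$, a simplex $\tau$, and homotopies $h(\sigma)$ from $\sigma$ to $\tau$, depending continuously on $\sigma\in O\cap F_\beta$, such that $d_ih(\sigma)=h_{b_i}(d_i\sigma)$ for all $i$. Moreover, $h(\sigma)$ takes its values in $W$ whenever $\sigma$ does.

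*Proof of Claim 1.* Put
$$D=(\Delta^n\times\{0\})\cup(\partial\Delta^n\times I),\qquad D_0=\partial\Delta^n\times\{1\}.$$
For $\sigma\in F_\beta$, let $g(\sigma):D\to X$ equal $\sigma$ on the bottom and $h_{b_i}(d_i\sigma)$ on the $i$-th side. The sides agree where they meet: for $n\ge2$ and $i<j$, condition (S2) gives
$$d_ih_{b_j}(d_j\sigma)=h_{d_ib_j}(d_id_j\sigma)=h_{d_{j-1}b_i}(d_{j-1}d_i\sigma)=d_{j-1}h_{b_i}(d_i\sigma).$$

The map $g(\sigma)$ depends continuously on $\sigma$. By (S3), it takes its values in $W$ if $\sigma$ does. On $D_0$ it is given by the simplices $\tau_{b_i}$, so it is independent of $\sigma$ there. Apply Lemma 2.3 to $f_0=g(\sigma_0)$, and choose $O$ so that $g(O\cap F_\beta)\subseteq N$.

Let $e$ be the barycenter of $\Delta^n$. For $w\in D$, let $u(w)$ be the point where the segment from $w$ to $(e,2)$ meets $\Delta^n\times\{1\}$. Then $u$ is a homeomorphism from $D$ onto $\Delta^n\times\{1\}$. The map
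$$\rho:D\times I\to\Delta^n\times I,\qquad\rho(w,t)=(1-t)w+t\,u(w),$$
is onto, and its only fibers with more than one point are the sets $\{w\}\times I$ with $w\in D_0$. By Lemma 2.3(ii) we may therefore define
$$h(\sigma)(\rho(w,t))=L(g(\sigma),w,t).$$

Since $\rho$ is a surjection of compact Hausdorff spaces, $\mathrm{id}\times\rho$ is a quotient map, and $h$ is jointly continuous. On $D$, the map $h(\sigma)$ equals $g(\sigma)$. On the top it equals $g(\sigma_0)\circ u^{-1}$, which we take as $\tau$. The assertion about $W$ follows from Lemma 2.3(iii). Claim 1 is proved.

For a fixed frame $\beta$, the sets $O$ from Claim 1 and the complement of $F_\beta$ form an open cover of the metrizable space $S_n(X)$. Choose a partition of unity $\{q_{\beta,j}\}_j$ whose closed supports form a locally finite refinement of this cover. Let $A_n$ be the set of pairs $a=(\beta,j)$ for which
$$F_a=F_\beta\cap\operatorname{supp}q_{\beta,j}$$
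is nonempty. Put $\mathrm{fr}(a)=\beta$, which defines the face maps, and put $q_a=q_{\beta,j}$.

The support of $q_a$ meets $F_\beta$, so it lies in one of the sets $O$. We take $\tau_a$ and $h_a$ from Claim 1 for this $O$. Conditions (S2), (S3), (Q1) and (Q2) hold by construction. Condition (S1) holds because the $F_\beta$ are locally finite and, for each $\beta$, so are the supports of the $q_{\beta,j}$. The recursion is complete.

We now define the probabilities by
$$p_a(\sigma)=\prod_{\emptyset\ne J\subseteq\{0,\dots,n\}}q_{a|J}(\sigma|J).$$
These functions are continuous on all of $S_n(X)$.

*Claim 2.* Each $p_a$ vanishes outside $F_a$, and (S4) holds.

*Proof of Claim 2.* Fix $\sigma\in S_n(X)$. View a subcomplex $K$ of $\Delta^n$ as a family of nonempty subsets of $\{0,\dots,n\}$. A *labelling* $\alpha$ of $K$ assigns to each $J\in K$ a label $\alpha(J)\in A_{|J|-1}$, compatibly with the face maps. Its *weight* is
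$$w(\alpha)=\prod_{J\in K}q_{\alpha(J)}(\sigma|J).$$
By (Q1) and induction on $|J|$,
$$w(\alpha)>0\ \Longrightarrow\ \sigma|J\in F_{\alpha(J)}\text{ for all }J\in K. \tag{2}$$
In particular, by (S1), only finitely many labellings of $K$ have positive weight.

Suppose that $K'=K\cup\{J\}$ is a subcomplex and $J\notin K$. A labelling $\alpha$ of $K$ determines a frame $\beta$ on the boundary of $J$. The extensions of $\alpha$ to $K'$ correspond to the labels with frame $\beta$. If $w(\alpha)>0$, then $\sigma|J\in F_\beta$ by (2), so by (Q2) the weights of the extensions add up to $w(\alpha)$. If $w(\alpha)=0$, the same conclusion is trivial.

Adding one face at a time, we see that $w(\alpha)$ is the total weight of the extensions of $\alpha$ to all of $\Delta^n$.

The labellings of $\Delta^n$ correspond to the elements $a\in A_n$, and have weights $p_a(\sigma)$. So (2) gives the first assertion. Taking $K=\emptyset$ gives $\sum_ap_a(\sigma)=1$. The labellings of the $i$-th face correspond to the elements $b\in A_{n-1}$, and have weights $p_b(d_i\sigma)$. Taking $K$ to be this face gives the rest of (S4). This proves Claim 2 and the theorem. ∎

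Taking expected values turns a probabilistic straightening into operators on chains. For $\sigma\in S_n(X)$ put
$$R\sigma=\sum_ap_a(\sigma)\,\tau_a,\qquad T\sigma=\sum_ap_a(\sigma)\Pr(h_a(\sigma)), \tag{3}$$
where both sums run over the finitely many $a\in A_n$ with $\sigma\in F_a$.

**Lemma 3.3.** *The operator $R$ is a chain map, and $\partial T+T\partial=R-\mathrm{id}$. Both operators preserve $C_*(W)$. In degree $n$ we have $\|R\|\le1$ and $\|T\|\le n+1$.*

*Proof.* Group the labels $a$ according to $b=d_ia$. Conditions (S2) and (S4) give
$$\sum_ap_a(\sigma)\,d_i\tau_a=R\,d_i\sigma,\qquad\sum_ap_a(\sigma)\Pr(d_ih_a(\sigma))=T\,d_i\sigma .$$
The first identity shows that $R$ is a chain map. Now apply (1) to $h_a(\sigma)$, multiply by $p_a(\sigma)$ and sum over $a$. By the second identity, the result is $\partial T\sigma+T\partial\sigma=R\sigma-\sigma$. The remaining assertions follow from (S3) and $\sum_ap_a=1$. ∎

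## 4. Comparison theorems for cochains

We turn to the first question of Section 1.2. Some hypothesis on the space is needed, even for path connected compact subsets of the plane. Examples of this kind for unbounded cohomology appear in [5].

**Example 4.1.** Let $X$ be the Warsaw circle, with limit segment $Z$. Let $b:X\to[0,1)$ vanish on $Z$ and map $X\setminus Z$ homeomorphically onto $(0,1)$, tending to $1$ along the oscillating end. The function $b$ is discontinuous, but its reduction $\bar b:X\to\mathbb R/\mathbb Z$ is continuous.

Every path $\gamma$ in $X$ stays in a set $\{b\le1-\epsilon\}$, and on such a set $b$ is continuous. Hence $\delta b(\gamma)=b(\gamma(1))-b(\gamma(0))$ is the winding of the path $\bar b\circ\gamma$, which depends continuously on $\gamma$.

Thus $\delta b$ is a continuous bounded cocycle that is trivial in $H_b^1(X)$. Since $X$ is path connected, each of its primitives differs from $b$ by a constant. So it is nontrivial in $H^1_{cb}(X)$.

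**Theorem 4.2.** *Let $(X,W)$ be a CW-pair or, more generally, a pair in $\mathcal L$. The inclusions $C^*_{cb}(X,W)\to C^*_b(X,W)$ and $C_c^*(X,W)\to C^*(X,W)$ are tight equivalences. In particular,*
$$H^n_{cb}(X,W)\to H^n_b(X,W)\qquad\text{and}\qquad H^n_c(X,W)\to H^n(X,W)$$
*are isometric isomorphisms for all $n$.*

*Proof.* By Lemmas 2.2 and 2.5 we may assume that the pair is locally contractible. Choose a probabilistic straightening, and let $R^*$ and $T^*$ be the transposes of the operators (3). By Lemma 3.3 they preserve relative cochains and bounded cochains, $R^*$ does not increase norms, and $T^*$ is bounded in each degree.

For an arbitrary cochain $\varphi$,
$$R^*\varphi=\sum_a\varphi(\tau_a)\,p_a$$
is a locally finite sum of continuous functions. So $R^*$ maps all cochains to continuous cochains.

Now let $\varphi$ be continuous. Then $T^*\varphi$ is the locally finite sum of the functions that equal $p_a(\sigma)\,\varphi(\Pr(h_a(\sigma)))$ on $F_a$ and vanish elsewhere. Each of these is continuous on $F_a$ and zero on $\{p_a=0\}$. These two closed sets cover the space of simplices, so each summand is continuous. Hence $T^*$ preserves continuous cochains.

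The identity $\delta T^*+T^*\delta=R^*-\mathrm{id}$ therefore holds within each of the four complexes. It shows that $R^*$ is a homotopy inverse of both inclusions. ∎

The mapping theorem states that $H_b^*(X)$ is isometrically isomorphic to $H_b^*(\pi_1(X))$ for every connected CW-complex $X$. See Gromov [8], Ivanov [11], and Frigerio and Moraschini [6]. Combining it with Theorem 4.2 gives its continuous version.

**Corollary 4.3.** *If $X$ is a connected CW-complex, then $H^*_{cb}(X)$ is isometrically isomorphic to $H_b^*(\pi_1(X))$. If $X$ is simply connected, then $H^n_{cb}(X)=0$ for all $n>0$.*

The proof of Theorem 4.2 uses only finite convex combinations. It therefore applies to coefficients for which no invariant means are available.

Let $\pi:\widetilde X\to X$ be a regular covering with deck group $\Gamma$, and let $\Gamma$ act by linear isometries on a normed space $E$. Let $C^n(X,W;E)$ consist of the $\Gamma$-equivariant maps $S_n(\widetilde X)\to E$ that vanish on $S_n(\pi^{-1}W)$. Define the bounded and continuous subcomplexes using the norm of $E$.

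**Theorem 4.4.** *Theorem 4.2 holds with coefficients in $E$.*

*Proof.* By the covering homotopy theorem, a homotopy equivalence $(X',W')\to(X,W)$ lifts to an equivariant homotopy equivalence of pairs between the induced covering and $\widetilde X$. So, as in Lemma 2.5, we may assume that $(X,W)$ is locally contractible.

If $\tilde\sigma\in S_n(\widetilde X)$ and $\pi\tilde\sigma\in F_a$, let $\tilde h_a(\tilde\sigma)$ be the lift of $h_a(\pi\tilde\sigma)$ that starts at $\tilde\sigma$. By the homotopy lifting property it depends continuously on $\tilde\sigma$. By uniqueness of lifts it is equivariant and compatible with faces.

The end $\tilde\tau_a(\tilde\sigma)$ of this homotopy is a lift of $\tau_a$. It is determined by its first vertex, which varies continuously in a discrete fiber. Hence $\tilde\tau_a$ is locally constant on its closed domain.

Define $R$ and $T$ on $C_*(\widetilde X)$ by (3), using $p_a(\pi\tilde\sigma)$, $\tilde\tau_a(\tilde\sigma)$ and $\tilde h_a(\tilde\sigma)$. These operators are equivariant, and the proof of Lemma 3.3 applies unchanged. For every cochain $\varphi$, the function $\varphi\circ\tilde\tau_a$ is locally constant. The argument with two closed sets from Theorem 4.2 then shows that $R^*\varphi$ is continuous, and also that $T^*$ preserves continuity. The conclusion follows as before. ∎

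## 5. An isometry theorem

The answer to the second question contains the conjecture of Frigerio and Pagliantini.

**Theorem 5.1.** *Let $(X,W)$ be a CW-pair or, more generally, a pair in $\mathcal L$. Then $\iota:C_*(X,W)\to\mathcal C_*(X,W)$ is a tight equivalence. In particular,*
$$H_n(X,W)\to\mathcal H_n(X,W)$$
*is an isometric isomorphism for all $n$.*

*Proof.* Again we may assume that the pair is locally contractible, and we fix a probabilistic straightening. Let $P_{a,k}:F_a\to S_{n+1}(X)$ be the continuous map $\sigma\mapsto h_a(\sigma)\circ\theta_k$.

Let $\mu\in\mathcal C_n(X)$ be concentrated on the compact set $K$. By (S1), only finitely many $F_a$ meet $K$. The measure $p_a\mu$ is concentrated on the compact set $K\cap F_a$. We may therefore define
$$\overline R\mu=\sum_a\Big(\int p_a\,d\mu\Big)\tau_a\in C_n(X),\qquad\overline T\mu=\sum_a\sum_{k=0}^n(-1)^k(P_{a,k})_*(p_a\mu)\in\mathcal C_{n+1}(X).$$
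Since $\sum_a\int p_a\,d|\mu|=\|\mu\|$, we have
$$\|\overline R\mu\|\le\|\mu\|,\qquad\|\overline T\mu\|\le(n+1)\|\mu\| .$$
If $K\subseteq S_n(W)$, then (S3) gives $\overline R\mu\in C_n(W)$ and $\overline T\mu\in\mathcal C_{n+1}(W)$. So both operators descend to the relative complexes, with the same bounds.

If $\varphi$ is a bounded Borel cochain, then so are $\delta\varphi$, $R^*\varphi$ and $T^*\varphi$. In the appropriate degrees, the definitions give
$$\int\varphi\,d(\partial\mu)=\int\delta\varphi\,d\mu,\qquad\int\varphi\,d(\iota\overline R\mu)=\int R^*\varphi\,d\mu,\qquad\int\varphi\,d(\overline T\mu)=\int T^*\varphi\,d\mu .$$
A finite Borel measure is determined by these integrals, and $\iota$ is injective. Hence Lemma 3.3 implies that $\overline R$ is a chain map and that
$$\partial\overline T+\overline T\partial=\iota\overline R-\mathrm{id}.$$
Finally, $\overline R\iota=R$, which is homotopic to the identity through $T$. ∎

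The completion of $C_*(X)$ is the complex defining $\ell^1$-homology. The completion of $\mathcal C_n(X)$ is the space of finite signed Borel measures concentrated on a $\sigma$-compact set. A tight equivalence extends to completions, so we also obtain the following.

**Corollary 5.2.** *If $(X,\emptyset)\in\mathcal L$, then the complex of finite signed Borel measures concentrated on $\sigma$-compact sets of simplices computes the $\ell^1$-homology of $X$ isometrically.*

With Theorem 5.1, Thurston's smearing construction [18, Chapter 6] applies to manifolds with arbitrary boundary. We illustrate this with the proportionality principle, whose closed case is due to Gromov and Thurston; see [5, 8, 12, 18]. Recall that the simplicial volume $\|M,\partial M\|$ is the seminorm of the relative fundamental class.

**Theorem 5.3.** *Let $M$ and $N$ be compact, connected, oriented Riemannian manifolds of dimension $n\ge1$, possibly with boundary. If their universal covers are isometric, then*
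$$\frac{\|M,\partial M\|}{\operatorname{vol}M}=\frac{\|N,\partial N\|}{\operatorname{vol}N}.$$

*Proof.* Let $Y$ be the common universal cover. After reversing the orientation of $N$ if necessary, both covering maps preserve orientation. Let $G$ be the group of orientation preserving isometries of the proper metric space $Y$. It is locally compact, acts properly, and preserves volume and $\partial Y$.

The deck groups $\Gamma_M$ and $\Gamma_N$ are discrete and cocompact in $G$, so $G$ is unimodular. Let $v_M$ and $v_N$ be their covolumes for a fixed Haar measure.

Choose a compactly supported continuous $u\ge0$ on $Y$ with $\int_Gu(gy)\,dg=1$ for all $y$. To obtain it, take such a function that is positive somewhere on every orbit, and divide by its integral over $G$. If $\Omega$ is a Borel fundamental domain for $\Gamma_M$, then
$$\operatorname{vol}M=\int_\Omega\int_Gu(gy)\,dg\,dy=\int_{G/\Gamma_M}\sum_{\gamma\in\Gamma_M}\int_\Omega u(g\gamma y)\,dy\,dg=v_M\int_Yu .$$
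The same holds for $N$, so $v_M/v_N=\operatorname{vol}M/\operatorname{vol}N$.

Let $\pi_N:Y\to N$ be the covering map. For a simplex $\sigma$ of $M$ with lift $\tilde\sigma$, let $\mathrm{sm}(\sigma)$ be the image of the invariant probability measure on $\Gamma_N\backslash G$ under $\Gamma_Ng\mapsto\pi_Ng\tilde\sigma$. By right invariance it does not depend on the lift. This defines a chain map
$$\mathrm{sm}:C_*(M,\partial M)\to\mathcal C_*(N,\partial N)$$
that does not increase norms.

Let $z$ be a relative fundamental cycle of $M$, and let $\tilde z$ be obtained by lifting each of its simplices. By Theorem 5.1, the class of $\mathrm{sm}(z)$ is $t\,\iota[N,\partial N]$ for some real $t$, and
$$|t|\cdot\|N,\partial N\|\le\|z\|. \tag{4}$$

To compute $t$, choose a closed coordinate ball $B$ in the interior of $Y$, and collapse its complement to obtain a map $(Y,Y\setminus B)\to(S^n,*)$. By Theorem 4.2, the generator of $H^n(S^n,*)$ has a continuous representative. Its pullback $\omega$ is a continuous cocycle that vanishes on simplices missing $B$ and takes the value $1$ on the orientation class of $H_n(Y,Y\setminus B)$.

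For $g\in G$, the sum $\sum_{\gamma\in\Gamma_M}g\gamma\tilde z$ is a locally finite relative fundamental cycle of $Y$. Its finitely many terms that meet $B$ represent that orientation class. Hence
$$\sum_{\gamma\in\Gamma_M}\omega(g\gamma\tilde z)=1 .$$

The locally finite sum $\omega_N(\pi_N\tilde\sigma)=\sum_{\gamma\in\Gamma_N}\omega(\gamma\tilde\sigma)$ defines a cocycle of $(N,\partial N)$. It is continuous, because lifts of simplices can locally be chosen continuously. By the preceding argument applied to $N$, its value on $[N,\partial N]$ is $1$. Integration of $\omega_N$ annihilates measure boundaries and $\mathcal C_n(\partial N)$, so
$$t=\int\omega_N\,d(\mathrm{sm}(z))=\frac1{v_N}\int_G\omega(g\tilde z)\,dg=\frac1{v_N}\int_{G/\Gamma_M}\sum_{\gamma\in\Gamma_M}\omega(g\gamma\tilde z)\,dg=\frac{v_M}{v_N}.$$

Taking the infimum over $z$ in (4) gives $\|N,\partial N\|/\operatorname{vol}N\le\|M,\partial M\|/\operatorname{vol}M$. Exchanging $M$ and $N$ gives equality. ∎

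## 6. Conclusions and further research

For CW-pairs, restricting to continuous cochains and enlarging to measure chains change neither (co)homology nor seminorms. Both comparisons hold at the level of complexes, with inverses of norm at most one. Their proofs use local contractibility and partitions of unity, and make no reference to homotopy groups.

We do not know the weakest local hypothesis for Theorem 4.2. Bounded cohomology depends only on the fundamental group, so it is natural to ask whether $H^*_{cb}(X)\to H_b^*(X)$ is injective for every metrizable space that is locally path connected and locally simply connected. Lemma 2.3 is not available in that generality.

For noncompact Riemannian manifolds there are measure homologies built from smooth or piecewise smooth simplices with a common Lipschitz bound. Löh and Sauer [13] and Strzałkowski [17] prove isometry theorems for them under upper curvature bounds. Removing those bounds by our method would require a version of Claim 1 with control of derivatives, which we have not carried out.
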